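\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\rng}{\mathsf{r}}
\newcommand{\nend}{\mathrm{end}}
\newcommand{\ndiag}{\mathrm{diag}}
\newcommand{\naut}{\mathrm{aut}}
\newcommand{\nout}{\mathrm{out}}

\title{Counting Automorphisms of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutative endomorphisms of a graph $C^*$-algebra at level $k$ are indexed by permutations of the $Q$ paths of length $k$, and computer searches have found very few of them to be invertible. This paper determines the number of invertible ones asymptotically. For every finite strongly connected graph other than a cycle, their proportion is $(\log Q)^{-\Theta(Q)}$, and the same holds for the Cuntz algebras $\OO_n$ uniformly in $n,k\geq 2$. In particular, the number of automorphisms is the number of endomorphisms raised to the power $1-o(1)$. The number of outer classes is found to the same precision, and it is shown that the inverse of almost every automorphism at level $k$ has level at least $k^{2-o(1)}$. The proofs use permutation graphs.
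\end{abstract}

\section{Introduction}

The purpose of this paper is to find out how many permutative automorphisms a graph $C^*$-algebra has. Let $E$ be a finite strongly connected graph which is not a cycle, and let $Q$ be the number of paths of length $k$ in $E$. It will be proved that there are constants $0<c<C$ such that, for all large $k$,
\begin{equation}\label{eq_intro}
(\log Q)^{-CQ}\;\leq\;
\frac{\#\{\text{permutative automorphisms at level }k\}}
{\#\{\text{permutative endomorphisms at level }k\}}
\;\leq\;(\log Q)^{-cQ}.
\end{equation}
For the Cuntz algebra $\OO_n$, where $Q=n^k$, the constants are absolute, and \eqref{eq_intro} holds whenever $n,k\geq2$ and $Q$ is large. The logarithm of the denominator is $Q\log Q-O(Q)$. Hence, \eqref{eq_intro} gives the leading term of the logarithm of the number of automorphisms, together with the exact order of the second term.

The subject goes back to Cuntz \cite{Cu}, who asked for a description of the restricted Weyl group of $\OO_n$, that is, of the group of permutative automorphisms. Conti, Hong, and Szyma\'nski related this group to automorphisms of the shift \cite{CHS2} and extended the theory to graph algebras \cite{CHS}. The automorphisms at low levels were enumerated for Cuntz algebras in \cite{CS,CKS}. Avery, Johansen, and Szyma\'nski \cite{AJS} then introduced permutation graphs and used them to make the enumeration much faster and applicable to other graphs. In their main example, the search had to stop at level $4$, and they expected the next level to contain too many classes of automorphisms to list.

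Brenti and Conti \cite{BC} took up the enumeration as a combinatorial problem. They called the permutations that induce automorphisms of $\OO_n$ \emph{stable} and gave upper and lower bounds for their number. Brenti, Conti, and Nenashev proved that the proportion of stable permutations tends to zero when $n$ or $k$ grows \cite{BCN1}, and constructed explicit subgroups \cite{BCN2}. Related counting problems have been studied for shift automorphisms of a given range \cite{KR} and for synchronizing automata \cite{BCO}. The leading term of the logarithm appears not to have been known for any graph. The classical source of automorphisms is the permutation of non-overlapping words \cite{He,BLR}. For a fixed graph, a set of such words of length $k$ has $O(Q/k)$ elements, so it yields only $\exp(O(Q))$ automorphisms.

Section \ref{sec_background} fixes notation and recalls the results needed from \cite{AJS}. The lower bound is proved in Sections \ref{sec_clock} and \ref{sec_lower}. A permutation graph is a machine with a memory of $k-1$ letters, and it gives an automorphism when it forgets its initial state in both directions of time. The machines constructed here scramble their memory almost arbitrarily most of the time. A small clock, which can be read from the input as well as from the output, occasionally stops the scrambling for long enough to empty the memory. The upper bound is proved in Section \ref{sec_upper}, where it is shown that nearly all synchronizing permutation graphs consist of thin layers. The main theorem and its consequences for outer classes and inverses are given in Section \ref{sec_main}, and examples follow in Section \ref{sec_examples}.

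\section{Background and notation}\label{sec_background}

\subsection{Permutative endomorphisms and permutation graphs.}
Throughout, $E=(E^0,E^1,\rng,\src)$ is a finite strongly connected graph with spectral radius $\rho>1$. Equivalently, $E$ has an edge and is not a single cycle. The set of paths of length $m$ is $E^m$, and $E^m_{u\to v}$ consists of those from $u$ to $v$. The algebra $C^*(E)$ is simple. Its generators are denoted $S_e$, and the projections $P_\gamma=S_\gamma S_\gamma^*$ associated with paths $\gamma$ generate the diagonal $\DD_E$. The graph $R_n$ with one vertex and $n$ loops gives $\OO_n$.

Let $k\geq2$. A permutation $\tau$ of $E^k$ is \emph{endpoint-fixing} if it preserves each $E^k_{u\to v}$. It then defines a unitary $U_\tau=\sum_\gamma S_{\tau(\gamma)}S_\gamma^*$ and a \emph{permutative endomorphism at level $k$} by $\lambda_\tau(S_e)=U_\tau S_e$. Distinct permutations of $E^k$ give distinct endomorphisms.

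The \emph{permutation graph} $E_\tau$ of \cite{AJS} has vertex set $E^{k-1}$ and an edge
\[
\beta\xrightarrow{e,f}\alpha\qquad\text{whenever}\qquad\tau(e\alpha)=\beta f,\quad e,f\in E^1.
\]
Here, $e$ is the \emph{first label} and $f$ is the \emph{second label}. The two labels of a path $A$ are denoted $\LL_1(A)$ and $\LL_2(A)$. Each $\alpha$ receives exactly one edge with first label $e$ when $\rng(e)=\src(\alpha)$, and each $\beta$ emits exactly one edge with second label $f$ when $\src(f)=\rng(\beta)$.

The graph is \emph{synchronizing in the first label with delay $D$} if the first label of a path of length $D$ determines its source. It is \emph{synchronizing in the second label with delay $D$} if the second label of such a path determines its range.

\begin{thm}[\cite{CHS,AJS}]\label{thm_known}
Let $\tau,\tau'$ be endpoint-fixing permutations of $E^k$.
\begin{enumerate}
\item $\lambda_\tau$ restricts to an automorphism of $\DD_E$ if and only if $E_\tau$ is synchronizing in the first label. It is an automorphism of $C^*(E)$ if and only if $E_\tau$ is synchronizing in both labels, and then its inverse is permutative.
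\item For each path $\gamma$, $\lambda_\tau(P_\gamma)=\sum_A P_{\src(A)\LL_2(A)}$, where $A$ runs over the paths in $E_\tau$ with first label $\gamma$.
\item Suppose that $E_\tau$ and $E_{\tau'}$ are synchronizing in the first label. Their bi-infinite paths carry the same sequences of label pairs if and only if $E_{\tau'}$ arises from $E_\tau$ by renaming the vertices through an endpoint-fixing permutation $\pi$ of $E^{k-1}$. In that case, $\lambda_{\tau'}=\Ad(U_\pi)\circ\lambda_\tau$.
\end{enumerate}
\end{thm}

\noindent In the arXiv version of \cite{AJS}, part (1) is Lemma 3.12 and Theorem 3.13, part (2) follows at once from Proposition 3.8, and part (3) is Proposition 5.4.

\begin{lem}\label{lem_biinfinite}
If every bi-infinite path in $E_\tau$ is determined by its second label, then $E_\tau$ is synchronizing in the second label. The same holds for the first label.
\end{lem}

\begin{proof}
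Two paths with the same second label and different ranges are at different vertices at all times. If there are arbitrarily long pairs of this kind, then compactness gives a bi-infinite pair. The other statement is symmetric.
\end{proof}

Let $\nend_k(E)$ be the number of permutative endomorphisms at level $k$. Let $\ndiag_k(E)$ count those that restrict to automorphisms of $\DD_E$, and let $\naut_k(E)$ count those that are automorphisms. The number of classes represented by these automorphisms in $\mathrm{Out}(C^*(E))$ is denoted $\nout_k(E)$.

\subsection{Asymptotic conventions and random paths.}
Put
\[
Q=|E^k|,\qquad N=|E^{k-1}|,\qquad L=\log Q,\qquad \Delta=|E^1|.
\]
Two situations will be treated at once. Either $E$ is fixed, and constants may depend on $E$, or $E=R_n$ with $n\geq2$ arbitrary, and constants are absolute. In both, $Q$ is assumed to be sufficiently large. The letters $c$ and $C$ denote positive constants which may change from line to line.

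The \emph{dense case} is that of $R_n$ with $n>L^{12}$. Everything else, including every fixed graph, belongs to the \emph{sparse case}. In the sparse case,
\begin{equation}\label{eq_sparse}
\log\Delta=O(\log L)\qquad\text{and}\qquad k\geq cL/\log L.
\end{equation}

Let $x$ and $y$ be positive left and right Perron eigenvectors of the adjacency matrix, with $\sum_v x_vy_v=1$. The \emph{Parry chain} (see \cite{LM}) leaves a vertex $u$ through the edge $f$ with probability $y_{\rng(f)}/(\rho y_u)$. Started at $u$, it follows a given closed path of length $m$ at $u$ with probability $\rho^{-m}$. In the stationary state, $\gamma\in E^m$ has probability $x_{\src(\gamma)}y_{\rng(\gamma)}\rho^{-m}$, which agrees with the uniform distribution on $E^m$ up to a bounded factor. In particular, each vertex of $E$ is the source of at least $cN$ elements of $E^{k-1}$. Since some vertex receives at least two edges,
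\begin{equation}\label{eq_QN}
Q-N\geq cQ,\qquad Q\leq\Delta N\leq CQ,\qquad \log N\geq L/2.
\end{equation}

The \emph{entropy} of a partition of a finite set is the Shannon entropy of the block containing a uniformly random element.

\begin{lem}\label{lem_entropy}
If a partition of a set of $Q$ elements has entropy $H$, then at least $Q^Q\exp(-Q(H+1))$ permutations preserve all its blocks.
\end{lem}

\begin{proof}
For block sizes $q_i$, one has $\sum_i\log q_i!\geq\sum_i q_i(\log q_i-1)=Q(\log Q-H-1)$.
\end{proof}

\noindent Applied to the partition by source and range, this gives
\begin{equation}\label{eq_end}
\log\nend_k(E)=Q\log Q-O(Q),\qquad \log\nend_{k-1}(E)=N\log N-O(N).
\end{equation}

\section{Clocks and markers}\label{sec_clock}

\subsection{The clock graph.}
The first ingredient is a permutation graph, synchronizing in both labels, with a very small set of vertices that no long path can avoid. It consists of $j$ shift registers, each of which decides when the next one moves. Repeated thinning of this kind is familiar from odometers and from deterministic coin tossing \cite{CV}. Here, it has to be readable in both directions of time.

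\begin{definition}\label{def_clock}
Let $\Sigma=(\{0,1\}^2)^j$. For $1\leq i\leq j+1$, the index $i$ is \emph{active} at $v\in\Sigma$ if none of $v_1,\dots,v_{i-1}$ equals $10$. If $j+1$ is active, then $v$ is an \emph{alarm}. The \emph{clock graph} $\Gamma$ has vertex set $\Sigma$ and, for each $v,b\in\Sigma$, an edge $v\xrightarrow{a,b}v'$ defined as follows for $1\leq i\leq j$:
\begin{itemize}
\item If $i$ is not active at $v$, then $v'_i=v_i$ and $a_i=b_i$.
\item If $i$ is active at $v$, with $v_i=z_1z_2$ and $b_i=z_3z_4$, then $v'_i=z_2z_3$ and $a_i=z_1z_4$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem_clock}
The clock graph has the following properties.
\begin{enumerate}
\item Each vertex emits exactly one edge with each second label and receives exactly one edge with each first label.
\item Any $2^j$ consecutive vertices of a path include an alarm.
\item $\Gamma$ is synchronizing in both labels.
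\item On a uniformly random path with $p$ vertices, each vertex is an alarm with probability $(3/4)^j$, and the sequence of vertices has entropy at most $(2j+4p)\log2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $(a,v')$ and $v_1,\dots,v_{i-1}$, it is known whether $i$ is active, and so $v_i$ and $b_i$ can be recovered. Hence, $(v,b)\mapsto(a,v')$ is bijective. Thus, $\Gamma$ is a permutation graph of $R_{4^j}$ at level $2$.

(2) If $i\leq j$ is active and $v_i=10$, then the new value of register $i$ begins with $0$, and it is kept until $i$ is next active. So $i+1$ is active at one at least of any two consecutive times at which $i$ is active. By induction, $i$ is active at one of any $2^{i-1}$ consecutive vertices.

(3) Consider a bi-infinite path, and suppose that the times at which $i$ is active are known. At any vertex, $v_i$ consists of the first bits of $b_i$ on the last two edges that moved register $i$. It also consists of the first bits of $a_i$ on the next two such edges. Hence, either label determines $v_i$ at all times, and thereby the times at which $i+1$ is active. The index $1$ is always active, so the claim follows by induction and Lemma \ref{lem_biinfinite}.

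(4) By (1), the vertices form a Markov chain in which each vertex is uniformly distributed. So $i$ is active with probability $(3/4)^{i-1}$. The next vertex is determined by one bit for each active register, and the expected number of these is less than $4$.
\end{proof}

\subsection{Markers.}
The letters read by the clock will be carried by special paths in $E$. Fix $o\in E^0$. A set of closed paths at $o$ of a common length $\ell$ is \emph{non-overlapping} if no nonempty proper suffix of a member is a prefix of a member.

\begin{lem}\label{lem_markers}
There are integers $j,\ell$ and a non-overlapping set $\MM\subseteq E^\ell_{o\to o}$ of \emph{markers}, of cardinality divisible by $4^j$, such that the following hold with $q=\lfloor(k-\ell+1)/2\rfloor$.
\begin{enumerate}
\item $j=O(\log L)$, $(3/4)^j\leq L^{-2}$, and $q\geq\ell$.
\item Either $\ell=1$, or $|\MM|=4^j$ and $\ell\log\Delta=O(\log L)$.
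\item A uniformly random element of $E^k$ contains $O(\log L)$ markers on average. With probability $1-O(1/L)$, it contains a marker within its first $q$ letters and a marker within its last $q$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $4^j\geq L^{10}$ implies $(3/4)^j\leq L^{-2}$, because $(4/3)^5>4$.

\emph{Dense case.} Take $\ell=1$ and $L^{10}\leq4^j<4L^{10}$, so that $4^j/n<4L^{-2}$. Let $r$ be the largest multiple of $4^j/n$ not exceeding $\min(1,8k^{-1}\log L)$, and let $\MM$ consist of any $rn$ letters. The average number of markers is $kr\leq8\log L$. Since $k\leq2L$, either $1-r<4L^{-2}$ or $r\geq4k^{-1}\log L$. As $q\geq\max(1,k/3)$, both alternatives give $(1-r)^q=O(1/L)$.

\emph{Sparse case.} Let $\ell$ be the least multiple of the period of $E$ which exceeds a large constant $\ell_0$ and satisfies $\rho^\ell\geq kL^{10}$. By \eqref{eq_sparse}, $\ell\log\Delta=O(\log L)$ and $\ell=o(k)$.

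The markers are taken from a code of Gilbert's type \cite{Gi}. Every closed path at $o$ factors uniquely into first return paths. Choose disjoint sets $\mathcal A$ and $\mathcal B$ of first return paths, each consisting of paths of one bounded length, whose probabilities $\pi_{\mathcal A}$ and $\pi_{\mathcal B}$ under the Parry chain started at $o$ are at least $c$. For a fixed graph, two singletons will do, and for $R_n$ one splits the loops as evenly as possible.

Let $c_0>0$ be a lower bound for the probability of being back at $o$ after any sufficiently large multiple of the period. Let $m$ be minimal with $\ell\pi_{\mathcal A}^m\leq c_0/2$. Since $\pi_{\mathcal A}\leq1-c$, one has $m=O(\log\ell)$. Consider the paths of length $\ell$ of the form
\[
a_1\cdots a_m\,b\,w\,b',\qquad a_i\in\mathcal A,\quad b,b'\in\mathcal B,
\]
where $w$ is a closed path at $o$ without $m$ consecutive factors from $\mathcal A$. A nonempty path which is both a suffix and a prefix of such paths is closed at $o$ and ends with a factor from $\mathcal B$. Being a prefix, it then begins with $m$ factors from $\mathcal A$, which no proper suffix does. So the set is non-overlapping.

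The length of $w$ is a multiple of the period, and it is at least $\ell/2$ when $\ell_0$ is large. Hence, the admissible $w$ have total probability at least $c_0-\ell\pi_{\mathcal A}^m\geq c_0/2$. The set therefore has at least $\rho^\ell\pi_{\mathcal A}^m\pi_{\mathcal B}^2c_0/2\geq c\rho^\ell/\ell$ elements.

For a constant $K\geq1$, choose $j$ such that $r=4^j\rho^{-\ell}$ lies between $Kk^{-1}\log L$ and $4Kk^{-1}\log L$. Then $4^j\geq L^{10}$ and $r=o(1/\ell)$, so $\MM$ can be chosen as a subset with $4^j$ elements. This gives (1) and (2).

It suffices to prove (3) for the stationary Parry chain. The average number of markers is at most $kr$. Cut a stretch of $q$ letters into $\lfloor q/2\ell\rfloor$ blocks of length $2\ell$. Whatever precedes a block, the expected number of visits to $o$ among its first $\ell$ vertices is at least $c\ell$. At each visit, a marker starts with probability $r$, and no two markers start less than $\ell$ steps apart. So the block contains a marker with conditional probability at least $c\ell r$. The stretch thus has no marker with probability at most $\exp(-crk)\leq L^{-cK}$, where $c$ does not depend on $K$. Take $K\geq1/c$.
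\end{proof}

\section{Constructing permutative automorphisms}\label{sec_lower}

\subsection{Windows.}
Fix the data of Lemma \ref{lem_markers}, and identify $\MM$ with $\Sigma\times T$ for a finite set $T$. The \emph{frame} of a path in $E$ is obtained by replacing each occurrence of a marker $(b,h)$ by $\ell$ copies of a new symbol $\Box_h$. Such a block is called a \emph{blank}.

Markers have the same endpoints and cannot overlap. Hence, the blanks of a frame can be filled using arbitrary elements of $\Sigma$, and the result is a path with the same frame. A frame with $p$ blanks thus comes from exactly $|\Sigma|^p$ paths, all with the same source and range.

\begin{definition}
A \emph{window} of length $m$ consists of the frame of a path in $E^m$ and a path in $\Gamma$, called the \emph{clock path}, which has one vertex for each blank, in order from left to right. The clock path is empty if there are no blanks. The source and range of a window are those of its frame.
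\end{definition}

There are $|\Sigma|^p$ paths with $p$ vertices in $\Gamma$. Hence, there are $|E^m_{u\to v}|$ windows of length $m$ from $u$ to $v$. Fix an identification of $E^{k-1}$ with the windows of length $k-1$ which respects sources and ranges.

For a window $\beta$ of length $k-1$ and an edge $f$ with $\src(f)=\rng(\beta)$, define a window $\beta*f$ of length $k$ as follows. Append $f$ to the frame. If the last $\ell$ symbols now spell a marker $(b,h)$, replace them by a blank, and extend the clock path by the unique edge with second label $b$. If the clock path was empty, let it instead become the single vertex $b$.

The map $(\beta,f)\mapsto\beta*f$ is a bijection onto the windows of length $k$. To invert it, one fills a final blank, if there is one, using the second label of the last clock edge (or the only clock vertex), shortens the clock path accordingly, and removes the last letter. The window $e*\alpha$ is defined by the mirror image of this procedure, using first labels, and $(e,\alpha)\mapsto e*\alpha$ is also a bijection.

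Consequently, each permutation $g$ of the windows of length $k$ which preserves sources and ranges defines an endpoint-fixing permutation $\tau_g$ of $E^k$ by
\begin{equation}\label{eq_taug}
\tau_g(e\alpha)=\beta f\quad\Longleftrightarrow\quad g(\beta*f)=e*\alpha,
\end{equation}
and $g\mapsto\tau_g$ is injective.

\begin{definition}\label{def_admissible}
The \emph{type} of a window of length $k$ consists of its source and range, the first $\ell-1$ and last $\ell-1$ symbols of its frame, the positions of its first and last blanks, and the sequence of vertices of its clock path. The window is \emph{free} if it has a blank within its first $q$ symbols, a blank within its last $q$ symbols, and no alarm on its clock path. A permutation $g$ is \emph{admissible} if it preserves types and fixes all windows that are not free.
\end{definition}

\noindent An admissible permutation may move the interior blanks and may replace clock edges by parallel ones. Both freedoms are used in the final estimate.

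\subsection{Synchronization.}

\begin{prop}\label{prop_admissible}
If $g$ is admissible, then $\lambda_{\tau_g}$ is an automorphism of $C^*(E)$.
\end{prop}

\begin{proof}
Consider a bi-infinite path in the permutation graph, with edges $\beta_{t-1}\xrightarrow{e_t,f_t}\beta_t$, and put $\mu_t=\beta_{t-1}*f_t$. By \eqref{eq_taug}, $\mu_{t+1}$ arises from $\mu_t$ in three stages. First, $g$ is applied. Next, the first letter is removed, after an initial blank has been filled and its clock vertex discarded. Finally, $f_{t+1}$ is appended. It will be shown that $f=(f_t)_{t\in\Z}$ determines the path. It is enough to show that $f$ determines $\mu_t$ for arbitrarily early $t$.

\emph{Step 1: Arrivals.} Call $t$ an \emph{arrival} if $f_{t-\ell+1}\cdots f_t$ is a marker. The first two stages do not affect the last $\ell-1$ symbols of the frame. Hence, when $f_t$ is appended, the last $\ell$ symbols are $f_{t-\ell+1},\dots,f_t$, except for those already absorbed into a blank in the third stage of an earlier step. So blanks are created in the third stage only at arrivals. Since markers do not overlap, one is created at every arrival.

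The permutation $g$ does not move the last blank. Between arrivals, this blank therefore moves one place to the left in each step. If $(s,t]$ contains no arrival, then
\begin{equation}\label{eq_last}
\text{every blank of $\mu_t$ ends at a position $\leq k-(t-s)$.}
\end{equation}
In particular, $\beta_t$ has no blanks when $t-s\geq k-\ell$.

\emph{Step 2: The clock.} For an arrival $t$, let $v(t)$ be the last clock vertex of $\mu_t$, and let $b(t)$ be the $\Sigma$-coordinate of the arriving marker. Call $t$ \emph{linked} if there is a previous arrival $t'$ with $t-t'\leq k-\ell$, and take $t'$ to be the latest one. Since $g$ preserves the sequence of clock vertices, $v(t)$ is then the range of the edge that leaves $v(t')$ with second label $b(t)$. If $t$ is not linked, then $v(t)=b(t)$.

Going back from any arrival, one either reaches an arrival which is not linked or obtains a left-infinite path in $\Gamma$ with known second label. By Lemma \ref{lem_clock}(3), $f$ determines every $v(t)$.

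\emph{Step 3: Alarms.} Suppose that $t$ is an arrival and that $v(t)$ is an alarm. By induction, this alarm lies on the clock paths of $\mu_t,\dots,\mu_{t+k-\ell}$, and $g$ fixes all these windows. So the frame of $\mu_{t+k-\ell}$ is the frame of $f_{t-\ell+1}\cdots f_{t+k-\ell}$. Its clock path starts at $v(t)$, and its second label is supplied by the later markers. Thus, $f$ determines $\mu_{t+k-\ell}$.

\emph{Step 4: Gaps.} Suppose that $(s,s']$ contains no arrival, where $s'=s+k-\ell$. For $s+q\leq t\leq s'$, the window $\mu_t$ is not free by \eqref{eq_last}. Moreover, $\beta_{s'}$ has no blanks.

For $s'<t\leq s'+k-q$, it follows by induction that all blanks of $\mu_t$ were created after time $s'$ and have not been moved by $g$. They end at positions greater than $q$, so $\mu_t$ is again not free. Since $q\geq\ell$, none of these blanks has been discarded.

Put $t^*=s+q+k-1$. Since $2q\leq k-\ell+1$, one has $s'<t^*\leq s'+k-q$. So $g$ fixes the $k$ consecutive windows $\mu_{s+q},\dots,\mu_{t^*}$. The frame of $\mu_{t^*}$ is therefore the frame of $f_{s+q}\cdots f_{t^*}$, and its clock path is built from the markers of this word, starting from the empty path. Thus, $f$ determines $\mu_{t^*}$.

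If Step 4 applies to arbitrarily early $s$, then the path is determined. Otherwise, there are arbitrarily early arrivals, and all sufficiently early arrivals are linked. Their vertices $v(t)$ lie along a left-infinite path in $\Gamma$. By Lemma \ref{lem_clock}(2), Step 3 then applies to arbitrarily early $t$, and the path is again determined.

Definition \ref{def_admissible} and properties (1)--(3) of Lemma \ref{lem_clock} are symmetric in left and right. The same argument, with time reversed and $g^{-1}$ in place of $g$, therefore shows that $(e_t)$ determines the path. The result follows from Lemma \ref{lem_biinfinite} and Theorem \ref{thm_known}(1).
\end{proof}

\subsection{The number of admissible permutations.}

\begin{prop}\label{prop_lower}
$\naut_k(E)\geq Q^QL^{-CQ}$.
\end{prop}

\begin{proof}
Choose a window of length $k$ uniformly at random, and let $p$ be its number of blanks. Its frame is distributed as the frame of a uniformly random element of $E^k$. Given the frame, the clock path is uniform among paths with $p$ vertices. By Lemmas \ref{lem_markers} and \ref{lem_clock}(4), the mean $\bar p$ is $O(\log L)$, and the probability that the window is not free is at most
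\[
O(1/L)+\bar p\,(3/4)^j=O(1/L).
\]
The entropy of the type is at most
\[
2\log|E^0|+2(\ell-1)\log(\Delta+1)+3\log(k+1)+(2j+4\bar p)\log2=O(\log L).
\]
The third term accounts for $p$ and the two positions. The second uses that $T$ is a singleton when $\ell>1$.

Partition the free windows by type, and let every other window form a block by itself. The type determines whether a window is free, so this partition has entropy at most
\[
O(\log L)+O(1/L)\log Q=O(\log L).
\]
The permutations preserving all blocks are admissible. Now apply Lemma \ref{lem_entropy} and Proposition \ref{prop_admissible}.
\end{proof}

\section{Restrictions imposed by synchronization}\label{sec_upper}

In this section, all permutation graphs are synchronizing in the first label. Put
\[
\eta=(\log L)^2/L.
\]
In each of the two cases, a negligible set of \emph{exceptional} permutations will be discarded, and the remaining ones will be counted by means of their layered structure.

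\subsection{Transitions and congruences.}
For an edge $\beta\xrightarrow{e,f}\alpha$, write $\beta=\delta_e(\alpha)$, and call $(e,\alpha)$ a \emph{transition} from $\alpha$ with \emph{target} $\beta$. There are $Q$ transitions. Each vertex starts at most $\Delta$ of them and is the target of at most $\Delta$. The permutation is determined by $\delta$ and the second labels, for which there are at most $\Delta^Q$ choices. By \eqref{eq_QN},
\begin{equation}\label{eq_delta}
\text{a family of at most $\xi N^Q$ maps $\delta$ accounts for at most $\xi C^QQ^Q$ permutations.}
\end{equation}

Give the edge above the weight $x_{\src(e)}y_{\rng(f)}=x_{\src(\beta)}y_{\rng(\alpha)}$. The eigenvector equations show that the edges entering a vertex $\alpha$ have total weight $\rho x_{\src(\alpha)}y_{\rng(\alpha)}$, as do those leaving it. Hence, for every set $S$ of vertices, the transitions leaving $S$ and those entering $S$ have the same total weight. Let $\partial S$ be the number of transitions which do one or the other. It follows that $\partial S$ is at most $C$ times the number leaving $S$.

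A \emph{congruence} is an equivalence relation on $E^{k-1}$ such that $\alpha\sim\alpha'$ implies $\src(\alpha)=\src(\alpha')$ and $\delta_e(\alpha)\sim\delta_e(\alpha')$ for all edges $e$ into this source. The following congruences are classical in the theory of definite automata \cite{PRS}. Write $\alpha\sim_t\alpha'$ if the sources agree and
\[
\delta_{e_1}\cdots\delta_{e_t}(\alpha)=\delta_{e_1}\cdots\delta_{e_t}(\alpha')
\]
for every path $e_1\cdots e_t$ ending at this source. These relations increase with $t$. The relation $\sim_0$ is equality, and if $D$ is a delay, then $\sim_D$ is equality of sources.

Since $\alpha\sim_{t+1}\alpha'$ implies $\delta_e(\alpha)\sim_t\delta_e(\alpha')$, every equivalence relation between $\sim_t$ and $\sim_{t+1}$ is a congruence. Hence, there is a \emph{merging chain}: a sequence of congruences from equality to equality of sources in which each step joins two classes.

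\subsection{The sparse case.}
Given a congruence, a vertex has \emph{scale} $a\in\Z$ if the size of its class lies in $[\Delta^a,\Delta^{a+1})$. Let $V_a$ be the set of vertices of scale $a$, and let $V_{\geq a}$ be the set of those of scale at least $a$. Each $\delta_e$ is at most $\Delta$-to-one, so a transition lowers the scale by at most one. Therefore,
\begin{equation}\label{eq_boundary}
\partial V_{\geq a}\leq C\Delta|V_a|.
\end{equation}
For a small constant $\theta>0$, to be fixed in the next proof, put
\[
a_0=\Big\lceil\frac{\log N}{2\log\Delta}\Big\rceil,\qquad
J=\Big\lfloor\frac{\theta\log N}{\log\Delta}\Big\rfloor.
\]
By \eqref{eq_sparse}, $J\geq cL/\log L$ and $\Delta=N^{o(1)}$. The scales in $[a_0,a_0+J)$ are the \emph{middle scales}. Call $\tau$ \emph{exceptional} if it has a congruence with at least $\eta N$ vertices of middle scale.

\begin{lem}\label{lem_exc_sparse}
In the sparse case, at most $Q^Q\exp(-cQ(\log L)^2)$ permutations are exceptional.
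\end{lem}

\begin{proof}
Take such a congruence. For $0\leq i\leq J$, let $W_i$ consist of the vertices with scale in $[a_0-i,a_0+J+i)$. Since $|W_0|\geq N/L$, there is an $i$ with $0<i<J$ and
\[
|W_{i+1}|\leq L^{1/\lfloor J/2\rfloor}|W_{i-1}|=(1+o(1))|W_{i-1}|.
\]
Put $W=W_i$. Both $V_{a_0-i}$ and $V_{a_0+J+i}$ lie in $W_{i+1}\setminus W_{i-1}$, so \eqref{eq_boundary} gives $\partial W=o(\Delta|W|)$.

Let $I$ be the number of \emph{internal} transitions, meaning those from $W$ with target in $W$. Then
\begin{equation}\label{eq_excess}
I-|W|\geq c_1\Delta|W|
\end{equation}
for a constant $c_1>0$ independent of $\theta$. For $R_n$, this follows from $I\geq n|W|-\partial W$. For a fixed graph, let $z\in E^0$ receive at least two edges. From each element of $W$, at most $|E^0|$ transitions lead to a vertex with source $z$. Degrees are bounded, so only $o(|W|)$ of these routes leave $W$, and only a bounded number end at the same vertex. Hence, at least $c|W|$ elements of $W$ start two or more transitions. Every element starts at least one, and \eqref{eq_excess} follows.

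The classes in $W$ have sizes between $N^{1/2-\theta}$ and $N^{1/2+3\theta}$, so there are at most $N^{1/2+\theta}$ of them. The map $\delta$ is specified by the following data:
\begin{itemize}
\item the set $W$ and the set of internal transitions, with at most $2^{N+Q}$ choices;
\item the partition of $W$ into classes, with at most $N^{(1/2+\theta)|W|}$ choices;
\item the target class for each class and each letter that gives internal transitions, with at most $N^{\Delta N^{1/2+\theta}}=\exp(o(N))$ choices;
\item the individual targets, with at most $N^{(1/2+3\theta)I}N^{Q-I}$ choices.
\end{itemize}
Fix $\theta=\min(c_1,1)/16$. By \eqref{eq_excess} and $I\leq\Delta|W|$,
\[
(\tfrac12+\theta)|W|-(\tfrac12-3\theta)I
\leq-\tfrac12c_1\Delta|W|+4\theta\Delta|W|
\leq-\tfrac14c_1\eta Q.
\]
So there are at most $C^QN^QN^{-c\eta Q}$ maps $\delta$. Now use \eqref{eq_delta} and $\eta\log N\geq(\log L)^2/2$.
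\end{proof}

\begin{lem}\label{lem_layers}
Let $M=\lfloor1/\eta\rfloor$. In the sparse case, every $\tau$ which is not exceptional admits sets of vertices $S_1\subseteq\dots\subseteq S_M$ with
\[
\big||S_i|-iN/M\big|\leq\eta N\qquad\text{and}\qquad\sum_{i=1}^M\partial S_i\leq CQ/J.
\]
The number of such $\tau$ is at most $C^QQ^Q\eta^{Q-N}$.
\end{lem}

\begin{proof}
Along a merging chain, $|V_{\geq a_0}|$ grows from $0$ to $N$, since the final classes have at least $cN$ elements. Each step adds at most $2\Delta^{a_0}\leq\eta N$ vertices. For $1\leq i\leq M$, select the first congruence in the chain with $|V_{\geq a_0}|\geq iN/M$, and indicate it by a superscript $i$.

Each selected congruence has fewer than $\eta N$ vertices of middle scale. So there is a middle scale $a$ for which
\[
\sum_{i=1}^M|V_a^i|\leq M\eta N/J\leq N/J.
\]
By \eqref{eq_boundary} and \eqref{eq_QN}, the sets $S_i=V^i_{\geq a}$ have the required properties.

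They cut $E^{k-1}$ into $M+1$ layers of size at most $3N/M$, and at most $CQ/J$ transitions change layer. Choosing the layers, the transitions that change layer, and then all targets shows that the number of maps $\delta$ is at most
\[
(M+1)^N\,2^Q\,(3N/M)^Q\,M^{CQ/J}\leq C^QN^QM^{-(Q-N)}.
\]
Here, $\log M=o(J)$ was used. Now apply \eqref{eq_delta}.
\end{proof}

\subsection{The dense case.}
Here, $E=R_n$, and every vertex is the start and the target of exactly $n$ transitions. So for every function $\psi$ on the vertices,
\begin{equation}\label{eq_balance}
\sum_{e,\alpha}\big(\psi(\delta_e(\alpha))-\psi(\alpha)\big)=0.
\end{equation}
The \emph{height} of $\alpha$ is the least $t$ such that $\alpha\sim_t\alpha'$ for some $\alpha'\neq\alpha$. Choose one such $\alpha'$ as the \emph{partner} of $\alpha$. The transition $(e,\alpha)$ is \emph{copied} if $\delta_e(\alpha)=\delta_e(\alpha')$. Every other transition strictly lowers the height, because $\delta_e(\alpha)\sim_{t-1}\delta_e(\alpha')$. In the dense case, call $\tau$ \emph{exceptional} if at least $\eta Q$ transitions are copied.

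\begin{lem}\label{lem_dense}
In the dense case, at most $Q^Q\exp(-cQ(\log L)^2)$ permutations are exceptional. There are at most $C^QQ^Q\eta^Q$ others, and for these, every delay in the first label is at least $1/\eta$.
\end{lem}

\begin{proof}
Number the vertices from $1$ to $N$ in order of non-decreasing height. There are at most $N^{2N}\leq\exp(2Q)$ choices of numbering and partners, since $n\geq L$. There are at most $2^Q$ choices for the set of copied transitions.

For a fixed $e$, the target of a copied transition is found by passing to partners until one reaches either a transition which is not copied or a cycle of copied transitions. It suffices to record one target for each such cycle, and cycles have length at least two. So at least half of the copied targets need not be recorded. The exceptional permutations thus give at most $C^QN^{Q-\eta Q/2}$ maps $\delta$, and \eqref{eq_delta} proves the first claim.

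Suppose that $\tau$ is not exceptional, and let $\psi$ be the numbering. Only copied transitions give positive terms in \eqref{eq_balance}, so the absolute values of the $Q$ terms have sum at most $B=\lfloor2\eta NQ\rfloor$. The number of integer vectors with this property is at most
\[
2^Q\binom{B+Q}{Q}\leq(C\eta N)^Q.
\]
The vector and the numbering determine $\delta$, which proves the second claim.

Finally, let $D$ be a delay and let $\psi$ be the height, which lies between $1$ and $D$. Then \eqref{eq_balance} gives $1-\eta\leq\eta(D-1)$.
\end{proof}

\section{Automorphisms, outer classes, and inverses}\label{sec_main}

\subsection{The number of automorphisms.}

\begin{thm}\label{thm_main}
\leavevmode
\begin{enumerate}
\item Let $E$ be a finite strongly connected graph with spectral radius greater than $1$. There are constants $0<c<C$ such that, for all sufficiently large $k$,
\[
k^{-C|E^k|}\leq\frac{\naut_k(E)}{\nend_k(E)}\leq\frac{\ndiag_k(E)}{\nend_k(E)}\leq k^{-c|E^k|}.
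\]
\item There are absolute constants $0<c<C$ and $Q_0$ such that, for all $n,k\geq2$ with $Q=n^k\geq Q_0$,
\[
\frac{Q!}{(\log Q)^{CQ}}\leq\naut_k(R_n)\leq\ndiag_k(R_n)\leq\frac{Q!}{(\log Q)^{cQ}}.
\]
\end{enumerate}
In both situations, $\log\naut_k(E)=Q\log Q-\Theta(Q\log\log Q)$.
\end{thm}

\begin{proof}
Lemmas \ref{lem_exc_sparse}, \ref{lem_layers}, and \ref{lem_dense}, together with \eqref{eq_QN}, give
\[
\ndiag_k(E)\leq Q^Q\exp(-cQ(\log L)^2)+C^QQ^Q\eta^{Q-N}\leq Q^QL^{-cQ}.
\]
Combine this with Proposition \ref{prop_lower} and \eqref{eq_end}. For a fixed graph, $\log L=\log k+O(1)$.
\end{proof}

\subsection{Outer classes.}
The classes enumerated in \cite{AJS} are those of Theorem \ref{thm_known}(3). They coincide with the classes in the outer automorphism group. Results of this kind appear in \cite{CS,CHS2,CHS}, and a short proof is included for completeness.

\begin{lem}\label{lem_outer}
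$\nout_k(E)=\naut_k(E)/\nend_{k-1}(E)$.
\end{lem}

\begin{proof}
A label preserving automorphism of a synchronizing graph fixes all vertices. So the endpoint-fixing permutations of $E^{k-1}$ act freely, by renaming vertices, on the automorphisms at level $k$. Each orbit lies in one outer class.

Conversely, let $\lambda_{\tau'}=\Ad(w)\circ\lambda_\tau$ for two automorphisms at level $k$ and a unitary $w$. Then $\Ad(w)$ commutes with the gauge action. The center of $C^*(E)$ is trivial, so $w$ is homogeneous of some degree $m$. The gauge action has a KMS state $\omega$ at inverse temperature $\log\rho$ \cite{EFW}, and $\omega(ww^*)=\rho^{-m}\omega(w^*w)$ forces $m=0$. Thus, $w$ lies in the closed span of the $S_\mu S_\nu^*$ with $|\mu|=|\nu|$.

Let $D$ be a common delay in the second label. The first label of the last edge of a path of length $D+1$ in $E_\tau$ is a function $\Phi_\tau$ of the second label of the path. For $e\in E^1$ and $t>D$, let $p_{t,e}$ be the sum of the $P_\gamma$ over all $\gamma\in E^t$ that end with $e$. By Theorem \ref{thm_known}(2), $\lambda_\tau(p_{t,e})$ is the sum of the $P_\zeta$ over those $\zeta\in E^{t+k-1}$ whose last $D+1$ letters are sent to $e$ by $\Phi_\tau$.

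This projection commutes with $S_\mu S_\nu^*$ when $|\mu|=|\nu|<t-D$. Hence, $\|\lambda_{\tau'}(p_{t,e})-\lambda_\tau(p_{t,e})\|\to0$ as $t\to\infty$. Distinct projections in $\DD_E$ have distance $1$, so $\Phi_\tau=\Phi_{\tau'}$. By Theorem \ref{thm_known}(3), $\tau$ and $\tau'$ lie in the same orbit.
\end{proof}

\noindent Together with Theorem \ref{thm_main} and \eqref{eq_end}, this yields the following.

\begin{cor}\label{cor_outer}
In both situations of Theorem \ref{thm_main},
\[
\log\nout_k(E)=Q\log Q-N\log N-\Theta(Q\log\log Q).
\]
If $E$ is fixed and aperiodic, then $\nout_k(E)=\nend_k(E)^{1-1/\rho+o(1)}$.
\end{cor}

\subsection{The inverse of a typical automorphism.}
The lower bound is much larger than the number of exceptional permutations. The structure found in Section \ref{sec_upper} is therefore present in almost every automorphism. For an automorphism $\lambda_\tau$, let $m(\tau)$ be the least level at which $\lambda_\tau^{-1}$ is permutative.

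\begin{thm}\label{thm_inverse}
Choose $\lambda_\tau$ uniformly among the permutative automorphisms at level $k$.
\begin{enumerate}
\item If $E$ is fixed and $k\to\infty$, then $m(\tau)\geq ck^2/(\log k)^2$ with probability tending to $1$.
\item If $E=R_n$, $k\geq2$ is fixed, and $n\to\infty$, then $m(\tau)\geq c\log n/(\log\log n)^2$ with probability tending to $1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop_lower} and Lemmas \ref{lem_exc_sparse} and \ref{lem_dense}, $\tau$ is exceptional with probability at most $\exp(CQ\log L-cQ(\log L)^2)$, which tends to $0$. Assume that it is not exceptional.

Put $D=m(\tau)+k-2$. Theorem \ref{thm_known}(2), applied to the inverse, shows that each $\lambda_\tau^{-1}(P_\beta)$ with $\beta\in E^{k-1}$ is a sum of projections $P_\gamma$ with $\gamma\in E^D$. (This is immediate if $m(\tau)=1$.) So every such $\gamma$ satisfies $\lambda_\tau(P_\gamma)\leq P_\beta$ for some $\beta$. By the same formula for $\lambda_\tau$, all paths with first label $\gamma$ have source $\beta$. Thus, $D$ is a delay in the first label, and (2) follows from Lemma \ref{lem_dense}.

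For (1), note that $J\geq ck$ when $E$ is fixed. Among the sets $S_i$ of Lemma \ref{lem_layers} with $M/3\leq i\leq2M/3$, there is a set $S$ with
\[
N/4\leq|S|\leq3N/4\qquad\text{and}\qquad
\varepsilon:=\frac{\partial S}{Q}\leq\frac{C}{JM}\leq\frac{C(\log k)^2}{k^2}.
\]
Let $(Z_t)$ be the Markov chain on $E^{k-1}$ which follows the transition $(e,\alpha)$ with probability $x_{\src(e)}/(\rho x_{\src(\alpha)})$. By the balance of weights, it has a stationary distribution proportional to $x_{\src(\alpha)}y_{\rng(\alpha)}$. Start it in this distribution. Each step leaves $S$ with probability at most $C\varepsilon$, so
\[
\Pr(Z_0\in S,\ Z_t\notin S)\leq Ct\varepsilon.
\]
By synchronization, $\Pr(Z_D\notin S\mid Z_0=\alpha)$ depends only on $\src(\alpha)$. Its mean is at least $c$, so it is at least $c$ for some source $u$. From any starting point, $\src(Z_t)=u$ holds with probability at least $c$ for some $t<|E^0|$. Therefore,
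\[
c\leq\sum_{t=0}^{|E^0|-1}\Pr(Z_0\in S,\ Z_{D+t}\notin S)\leq CD\varepsilon.
\]
This gives $D\geq ck^2/(\log k)^2$, and hence (1).
\end{proof}

\section{Examples: A three-vertex graph and $\OO_n$}\label{sec_examples}

The main example of \cite{AJS} has vertices $v_1,v_2,v_3$, a loop at each of $v_1$ and $v_3$, and one edge in each direction between $v_2$ and each of the other two vertices. The search carried out there found $1$, $2$, $4$, and $1219$ classes at levels $1$ through $4$. For this graph, $Q=3\cdot2^k$, and Corollary \ref{cor_outer} gives
\[
\log_2\nout_k(E)=3k\,2^{k-1}-\Theta(2^k\log k).
\]
For every graph considered here, the number of classes is $(\nend_k(E)/\nend_{k-1}(E))^{1-o(1)}$. The expectation in \cite{AJS} that the classes become too numerous to list is thus correct in a strong asymptotic sense: no pruning can reduce an exhaustive search to a fixed power less than $1$ of this quotient.

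For the Cuntz algebras, the two extreme cases are $\OO_2$ at high levels and $\OO_n$ at level $2$:
\[
\log_2\nout_k(R_2)=k\,2^{k-1}-\Theta(2^k\log k),\qquad
\naut_2(R_n)=\frac{(n^2)!}{(\log n)^{\Theta(n^2)}}.
\]
The second formula counts the stable permutations of $\{1,\dots,n\}^2$ studied in \cite{BC}.

The constants $c$ and $C$ produced by the proofs are different. It remains open whether $\log(\nend_k(E)/\naut_k(E))/(Q\log\log Q)$ converges, even for $\OO_2$.

\end{document}
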